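\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Bor}[1]{\mathrm{Bor}^{n-1}(#1)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{dist}

\title[Borsuk graphs and Hadwiger's partition problem]{The chromatic number of Borsuk graphs and Hadwiger's partition problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the smallest diameter $D_n$ that can be achieved when the unit sphere in $\R^n$ is divided into $n+1$ parts. Equivalently, we ask how large $\epsilon$ can be if the Borsuk graph is to keep chromatic number $n+1$. The problem goes back to Hadwiger (1954), and the partition given by a regular simplex was conjectured to be optimal.

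We disprove this conjecture for every $n\ge5$. We also show that $D_n=2-(c_*+o(1))/n$ for a constant $1<c_*\le\pi e/2$. The simplex gives the constant $1$, and the previous lower bound was $2-O(\log n/n)$. Our lower bounds combine Borsuk's antipodal theorem with estimates of volume and probability. The upper bounds come from twisting regular partitions.
\end{abstract}

\maketitle

\section{Introduction}

For $n\ge2$ and $0<\epsilon<2$, the Borsuk graph $\Bor{\epsilon}$ has the points of the unit sphere $S^{n-1}\subset\R^n$ as vertices, and $x,y$ are adjacent when $\norm{x-y}>2-\epsilon$. A proper coloring is a partition of the sphere into sets of diameter at most $2-\epsilon$. By the Lyusternik--Schnirelman--Borsuk theorem \cite{Borsuk}, at least $n+1$ colors are needed. To know when they suffice, one has to know
\[
D_n=\inf\Big\{\max_i\diam(A_i)\;:\;A_1\cup\dots\cup A_{n+1}=S^{n-1}\Big\}.
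\]
Taking cones from the center shows that the unit ball gives the same number.

Hadwiger \cite{Hadwiger} studied $D_n$ in 1954. Radial projection of the facets of a regular simplex gives $D_n\le\sigma_n$, where
\[
\sigma_n=\sqrt{2+2\kappa}=2-\frac1n+O(n^{-2}),\qquad
\kappa=\begin{cases} n/(n+2)& n\text{ even},\\ \sqrt{(n-1)/(n+3)}& n\text{ odd}.\end{cases}
\]
Equality holds for $n=2,3$, and it was conjectured to hold for all $n$; see Kalai's survey \cite{Kalai}. It is asserted without proof in \cite[Section 6]{Raigorodskii}, and Cherkashin and Voronov \cite{CV} recently recorded the problem as open for every $n\ge4$. In high dimension, the best earlier lower bound we know of is $D_n\ge 2-O(\log n/n)$, due to Larman and Tamvakis \cite{LT}. Closing this logarithmic gap is also posed as a problem in \cite{Kalai}.

We disprove the conjecture and close the gap. Our setting is related to the work of Kahle and Martinez-Figueroa \cite{KM} on random Borsuk graphs. For their lower bound, they thicken the color classes, apply the antipodal theorem, and control the thickening by an estimate of volume and probability. Our lower bounds for $n\to\infty$ have a similar form, using all amounts of thickening at once. For their upper bounds, they use the simplex coloring and the fact that $n$ colors suffice outside a suitable exceptional set. We deform the first, and our high-dimensional coloring resembles the second.

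Section \ref{sec_fixed} treats a fixed dimension, and contains the proof of our first result.

\begin{theorem}\label{thm_fixed}
For every $n\ge5$ we have $D_n<\sigma_n$. That is, $\chi(\Bor{\epsilon})=n+1$ for some $\epsilon>2-\sigma_n$.
\end{theorem}

In Section \ref{sec_large} we let $n\to\infty$. The simplex turns out to give the right order of magnitude for $2-D_n$, but the wrong constant.

\begin{theorem}\label{thm_asymptotic}
For every $n\ge2$ we have $D_n^2\ge 4-2\pi e/n$. Moreover, there is a constant $c_*$ with $1<c_*\le \pi e/2$ such that
\[
D_n=2-\frac{c_*+o(1)}{n}.
\]
\end{theorem}

In the same section we show that the scale $1/n$ persists for any linear number of colors. Only the lower bound here is new.

\begin{theorem}\label{thm_linear}
For $n\ge2$ and $0<\epsilon\le1/4$,
\[
n\big(e^{\sqrt{\epsilon n}/12}-1\big)\le\chi(\Bor{\epsilon})\le 5^{4\epsilon n+1}\,n .
\]
In particular, $\chi(\Bor{\epsilon(n)})=O(n)$ if and only if $\epsilon(n)=O(1/n)$.
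\end{theorem}

We do not decide the case $n=4$, and we do not find the exact value of $D_n$ or $c_*$.

\begin{defi}[Gaps and signed covers]
The \textbf{gap} of a nonempty set $A\subset S^{n-1}$ is its distance from $-A$:
\[
\gap(A)=\inf\{\norm{x+y}:x,y\in A\}.
\]
A \textbf{signed cover} of $S^{n-1}$ is a list of $n$ sets $B_1,\dots,B_n$ with $\bigcup_i (B_i\cup-B_i)=S^{n-1}$.
\begin{itemize}
\item $\theta_n$ is the supremum of $\min_i\gap(A_i)$ over covers of $S^{n-1}$ by $n+1$ sets.
\item $\tau_n$ is the supremum of $\min_i\gap(B_i)$ over signed covers of $S^{n-1}$.
\end{itemize}
\end{defi}

The sets in a cover may always be taken nonempty. As in \cite[Lemma 2.1]{KM}, the parallelogram law gives $\diam(A)^2+\gap(A)^2=4$, so
\begin{equation}\label{eq_gap}
D_n^2+\theta_n^2=4.
\end{equation}
All distances are Euclidean. We write $[m]=\{1,\dots,m\}$, and $e_1,e_2,\dots$ for the standard basis vectors. The volume of the unit ball of $\R^n$ is $\omega_n=\pi^{n/2}/\Gamma(n/2+1)$. Since $\Gamma(x+1)\ge(x/e)^x$,
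\begin{equation}\label{eq_ball}
\omega_n^{1/n}\le\sqrt{2\pi e/n}.
\end{equation}

\section{Borsuk Graph with $n$ fixed}\label{sec_fixed}

The diameter of the simplex partition is attained at finitely many pairs of points. We will rotate the partition near six of these points only. This changes no critical distance to first order, and shortens the critical distances on average to second order. A further correction then shortens all of them. The scheme is borrowed from the theory of second-order rigidity of frameworks \cite{CW}.

Throughout this section let $m=n+1$, $k=\lfloor n/2\rfloor$ and $l=\lceil n/2\rceil$, so that
\[
\kappa^2=\frac{kl}{(k+1)(l+1)}.
\]
For $K\subset[m]$, let $H_K$ be the space of vectors in $\R^m$ that are supported on $K$ and have coordinate sum zero. Let $\pi_K$ be the orthogonal projection onto $H_K$. We identify $S^{n-1}$ with the unit sphere of $H=H_{[m]}$. The cells of the simplex partition are
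\[
A_i=\{x\in S^{n-1}:x_i=\min_j x_j\},\qquad i\in[m].
\]
For $\emptyset\ne K\subsetneq[m]$ define the unit vector
\[
p_K=s_K\Big(\mathbf 1_K-\frac{|K|}{m}\mathbf 1\Big),\qquad\text{where}\quad s_K^2=\frac{m}{|K|(m-|K|)} .
\]
There is an orthogonal decomposition $H=\R p_K\oplus H_K\oplus H_{K^c}$.

Let $G$ be the graph whose vertices are the subsets of $[m]$ of size $k$ or $l$, with $K$ and $L$ adjacent when they are disjoint and $|K|+|L|=n$. The \emph{label} of the edge $KL$ is the unique element outside $K\cup L$. There is exactly one edge at $K$ with each label $i\notin K$. Thus $\deg K=m-|K|$, and $s_L$ is the same for all neighbors $L$ of $K$. A path of length two can exchange any element of $K$ for any element of $K^c$, so $G$ is connected. For every edge $KL$,
\begin{equation}\label{eq_edge}
s_Ks_L=\frac{\kappa m}{kl}\qquad\text{and}\qquad \ip{p_K}{p_L}=-\kappa .
\end{equation}

The inequality in the next lemma is the classical computation of $\sigma_n$. We prove it because we need the cases of equality.

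\begin{lemma}\label{lem_pairs}
If $x,y\in A_i$, then $\ip xy\ge-\kappa$. Equality holds exactly when $(x,y)=(p_K,p_L)$ for an edge $KL$ of $G$ with label $i$.
\end{lemma}

\begin{proof}
Let $x,y\in A_i$ minimize the inner product, and write $\ip xy=-\kappa'$. By \eqref{eq_edge}, $\kappa'\ge\kappa>0$. Both $x_i$ and $y_i$ are negative, so $\kappa'<1$.

Fix $j\ne i$. The normalization of $x+t(e_j-\mathbf 1/m)$ lies in $A_i$ for $t\ge0$, and also for small $t<0$ if $x_j>x_i$. Differentiating its inner product with $y$ at $t=0$, and then exchanging $x$ and $y$, we get
\begin{align*}
y_j+\kappa'x_j&\ge0,\quad\text{with equality if }x_j>x_i,\\
x_j+\kappa'y_j&\ge0,\quad\text{with equality if }y_j>y_i.
\end{align*}
So we cannot have both $x_j=x_i$ and $y_j=y_i$. If $x_j>x_i$ and $y_j>y_i$, then $x_j=y_j=0$.

Let $K=\{j\ne i:y_j=y_i\}$ and $L=\{j\neq i:x_j=x_i\}$. These sets are disjoint. The vector $x$ equals $-y_i/\kappa'$ on $K$, equals $x_i$ on $L\cup\{i\}$, and vanishes elsewhere. The symmetric statement holds for $y$. As the coordinates sum to zero,
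\[
|K|\,y_i=\kappa'(|L|+1)x_i,\qquad |L|\,x_i=\kappa'(|K|+1)y_i .
\]
Hence $(\kappa')^2=|K||L|/((|K|+1)(|L|+1))$. Subject to $|K|+|L|\le n$, this is largest exactly when the two sizes are $k$ and $l$. Therefore $\kappa'=\kappa$, the pair $KL$ is an edge with label $i$, and $(x,y)=(p_K,p_L)$.
\end{proof}

The next lemma reduces Theorem \ref{thm_fixed} to a finite computation.

\begin{lemma}\label{lem_deform}
Suppose that vectors $a_K\in H_{K^c}$, one for each vertex of $G$, satisfy
\begin{equation}\label{eq_flex}
s_L(a_K)_i+s_K(a_L)_i=0
\end{equation}
for every edge $KL$, where $i$ is its label. Define
\begin{align*}
b_K&=\frac1{\deg K}\sum_{L\sim K}\pi_Ka_L,\\
q_{KL}&=\frac\kappa2\big(\norm{a_K}^2+\norm{a_L}^2\big)+(a_K)_i(a_L)_i-\frac1{2\kappa}\big(\norm{b_K}^2+\norm{b_L}^2\big).
\end{align*}
If the average $\bar q$ of $q_{KL}$ over the edges of $G$ is positive, then $D_n<\sigma_n$.
\end{lemma}

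\begin{proof}
We first choose vectors $c_K\in H_{K^c}$ such that, for every edge $KL$ with label $i$,
\begin{equation}\label{eq_correction}
s_L(c_K)_i+s_K(c_L)_i=q_{KL}-\bar q .
\end{equation}
The left side is a linear map from families $(c_K)$ to functions on the edges. Taking one $c_K$ to be a multiple of $e_i-e_j$ and all others zero, we see that its image contains the difference of the indicators of any two edges with a common vertex. Since $G$ is connected, the image contains every function with sum zero. So \eqref{eq_correction} can be solved.

Next, define a linear map $T_K\colon H_K\to H_{K^c}$ by
\begin{equation}\label{eq_tilt}
(T_Kw)_i=\frac{\ip{w}{a_L-b_K}}{s_L}\qquad(i\notin K),
\end{equation}
where $KL$ is the edge at $K$ with label $i$. These coordinates sum to zero by the definition of $b_K$.

Fix pairwise disjoint open caps $U_K$ centered at the points $p_K$. We take them so small that each $x\in U_K$ has $\ip{x}{p_K}>0$, and has $x_j>x_i$ whenever $j\in K$ and $i\notin K$. Such a point can be written uniquely as
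\[
x=\sqrt{1-\norm w^2-\norm u^2}\;p_K+w+u,\qquad w\in H_K,\quad u\in H_{K^c}.
\]
Given $t>0$, define $z\in H_{K^c}$ by
\begin{equation}\label{eq_z}
u=ta_K+tT_Kw+t^2c_K+z,
\end{equation}
and give $x$ a color $i\in K^c$ that minimizes $z_i$. A point $x$ outside all the caps gets a color $i$ that minimizes $x_i$. This uses $n+1$ colors, and every point of color $i$ satisfies
\begin{equation}\label{eq_near}
x_i\le\min_jx_j+O(t).
\end{equation}
Implied constants here and below do not depend on $t$ or on the points.

We claim that, for all small $t$, any two points of the same color satisfy
\begin{equation}\label{eq_goal}
\ip xy\ge-\kappa+\bar qt^2/2 .
\end{equation}
This gives $D_n^2\le\sigma_n^2-\bar qt^2$, which proves the lemma.

Suppose that \eqref{eq_goal} fails along a sequence $t\to0$. After passing to a subsequence, the offending points $x,y$ have a fixed color $i$ and converge. By \eqref{eq_near} and Lemma \ref{lem_pairs}, $x\to p_K$ and $y\to p_L$ for an edge $KL$ with label $i$. Let $w,u,z$ be the vectors attached to $x\in U_K$, and let $w',u',z'$ be those attached to $y\in U_L$. All six tend to zero.

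Since $K^c=L\cup\{i\}$ and $L^c=K\cup\{i\}$, we have
\[
\ip{w+u}{p_L}=-s_Lu_i,\quad \ip{w'+u'}{p_K}=-s_Ku_i',\quad \ip w{w'}=0,\quad \ip u{u'}=u_iu_i'.
\]
Writing $\rho^2=\norm w^2+\norm u^2+\norm{w'}^2+\norm{u'}^2$, we obtain
\begin{equation}\label{eq_expand}
\ip xy+\kappa=-s_Lu_i-s_Ku_i'+\frac\kappa2\rho^2+\ip w{u'}+\ip{w'}u+u_iu_i'+O(\rho^3).
\end{equation}
Put
\[
\zeta=-s_Lz_i-s_Kz_i',\qquad E=\zeta+t^2+\norm w^2+\norm{w'}^2 .
\]
The coordinates of $z$ sum to zero and $z_i$ is the smallest, and likewise for $z'$. Hence $\zeta\ge0$ and $\norm z+\norm{z'}=O(\zeta)$. By \eqref{eq_flex}--\eqref{eq_z}, the linear part of \eqref{eq_expand} equals
\[
\zeta-t\ip w{a_L-b_K}-t\ip{w'}{a_K-b_L}-t^2(q_{KL}-\bar q).
\]
Also $u=ta_K+O(E)$ and $u'=ta_L+O(E)$, so $\rho^2=O(E)$. Since $E\to0$, the remaining terms of \eqref{eq_expand} add up to
\begin{multline*}
\frac\kappa2\big(\norm w^2+\norm{w'}^2\big)+t\ip w{a_L}+t\ip{w'}{a_K}\\
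+t^2\Big(\frac\kappa2\big(\norm{a_K}^2+\norm{a_L}^2\big)+(a_K)_i(a_L)_i\Big)+o(E).
\end{multline*}
Adding the two expressions and completing squares gives $\ip xy+\kappa=M+o(E)$, where
\[
M=\zeta+\frac\kappa2\Big\lVert w+\frac t\kappa b_K\Big\rVert^2+\frac\kappa2\Big\lVert w'+\frac t\kappa b_L\Big\rVert^2+\bar qt^2 .
\]
Because $\bar q>0$, we have $E=O(M)$. Thus $\ip xy+\kappa=(1+o(1))M\ge(1+o(1))\bar qt^2$, contradicting the failure of \eqref{eq_goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_fixed}]
Since $n\ge5$, we have $k\ge2$ and $l\ge3$. Split $[m]\setminus\{1,2,3\}$ into sets $P$ and $Q$ of sizes $k-1$ and $l-1$. For $j\in\{1,2,3\}$, read cyclically, put
\[
K_j=P\cup\{j\},\qquad L_j=Q\cup\{j\},\qquad r_j=e_{j+2}-e_{j+1}.
\]
These six sets form a hexagon in $G$, in which $K_j$ is adjacent to $L_{j+1}$ and $L_{j+2}$. Let
\[
a_{K_j}=s_{K_j}r_j,\qquad a_{L_j}=s_{L_j}r_j,
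\]
and let $a_K=0$ at every other vertex.

An edge $K_jL_{j'}$ of the hexagon is labeled by the third element $i$ of $\{1,2,3\}$, and $\{(r_j)_i,(r_{j'})_i\}=\{1,-1\}$. Every other edge that meets the hexagon has its label outside $\{1,2,3\}$. So \eqref{eq_flex} holds.

We now find the vectors $b_K$. The vector $r_{j+1}+r_{j+2}=-r_j$ vanishes on $K_j$ and on $L_j$, so $b_{K_j}=b_{L_j}=0$. Outside the hexagon,
\begin{itemize}
\item $L_j$ has the $k-1$ neighbors $(P\setminus\{i\})\cup\{j+1,j+2\}$, for $i\in P$;
\item $K_j$ has the $l-1$ neighbors $(Q\setminus\{i\})\cup\{j+1,j+2\}$, for $i\in Q$.
\end{itemize}
All these sets are distinct, because $|Q|\ge2$. Each therefore has exactly one neighbor in the hexagon, and it contains the support of the corresponding $r_j$. So $b_K=a_{L_j}/(l+1)$ for a set $K$ of the first kind, and
\[
\deg K\,\norm{b_K}^2=\frac{2m}{l(k+1)(l+1)}=\frac{2\kappa^2m}{kl^2}.
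\]
For a set of the second kind, $k$ and $l$ are exchanged. At all remaining vertices, $b_K=0$.

Finally, $\deg K\,\norm{a_K}^2=2m/|K|$ at each vertex of the hexagon. By \eqref{eq_edge}, each of its six edges has $(a_K)_i(a_L)_i=-\kappa m/(kl)$. Summing over all edges of $G$,
\begin{align*}
\sum q_{KL}&=3\kappa m\Big(\frac1k+\frac1l\Big)-\frac{6\kappa m}{kl}-\frac{3\kappa m(k-1)}{kl^2}-\frac{3\kappa m(l-1)}{k^2l}\\
&=\frac{3\kappa m}{kl}\,(k-1)(l-1)\Big(\frac1k+\frac1l\Big)>0 .
\end{align*}
Lemma \ref{lem_deform} now gives $D_n<\sigma_n$.
\end{proof}

\section{Borsuk Graph with $n\to\infty$}\label{sec_large}

\subsection{Lower Bound}
By \eqref{eq_gap}, a lower bound on diameters is an upper bound on gaps. We use the following form of the antipodal theorem. It holds because an odd map has odd degree; see \cite[Theorem 4.1]{Deimling}.

\begin{theorem*}[Borsuk]
Let $\Omega\subset\R^n$ be bounded and open, with $0\in\Omega=-\Omega$. Let $F\colon\overline\Omega\to\R^n$ be continuous and odd, with no zero on $\partial\Omega$. Then $F(\Omega)$ contains the component of $0$ in $\R^n\setminus F(\partial\Omega)$. In particular, the image of $F$ does not lie in a hyperplane.
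\end{theorem*}

We also use the area formula \cite[Section 3.3]{EG}. If every coordinate of $F\colon\R^n\to\R^n$ is $1$-Lipschitz, then $|\det DF|\le1$ almost everywhere, by Hadamard's inequality. So for every Borel function $\varphi\ge0$,
\begin{equation}\label{eq_area}
\int_{\R^n}\sum_{x\in F^{-1}(y)}\varphi(x)\,dy=\int_{\R^n}\varphi\,|\det DF|\,dx\le\int_{\R^n}\varphi\,dx .
\end{equation}

To a nonempty set $A\subset S^{n-1}$ we attach the function
\[
f_A(x)=\tfrac12\big(\dist(x,-A)-\dist(x,A)\big),\qquad x\in\R^n.
\]
It is odd and $1$-Lipschitz, and $|f_A|\ge\gap(A)/2$ on $A\cup-A$. Its superlevel sets play the role of the thickened color classes of \cite{KM}. The volume estimate in the next proof is the one behind Besicovitch's inequality for cubes \cite{Besicovitch}.

\begin{lemma}\label{lem_volume}
For every $n\ge1$ we have $\theta_n\le\tau_n\le\omega_n^{1/n}$.
\end{lemma}

\begin{proof}
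Suppose that $A_1,\dots,A_{n+1}$ cover the sphere and have positive gaps. For every $x$, at least one of $x,-x$ lies outside $A_{n+1}$. So $A_1,\dots,A_n$ is a signed cover, and $\theta_n\le\tau_n$.

Now let $B_1,\dots,B_n$ be a signed cover with gaps at least $\theta>0$, and put $F=(f_{B_1},\dots,f_{B_n})$. Then $F(S^{n-1})$ misses the open cube $(-\theta/2,\theta/2)^n$. By Borsuk's theorem, the image of the unit ball contains this cube. Applying \eqref{eq_area} to the indicator of the ball gives $\theta^n\le\omega_n$.
\end{proof}

With more colors, we thicken each class by a random amount. The topological step below is a form of Ky Fan's theorem \cite{Fan}. The use of exponential thresholds is modeled on low-diameter graph decompositions \cite{LS}.

\begin{lemma}\label{lem_random}
Let $n\ge2$. If $S^{n-1}$ is covered by sets $A_1,\dots,A_N$ with gaps at least $\theta>0$, then
\[
\theta\le 2e\,\omega_n^{1/n}\log(1+N/n).
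\]
\end{lemma}

\begin{proof}
Write $f_i=f_{A_i}$ and $g_i=|f_i|$. Fix thresholds $Y_1,\dots,Y_N\in(0,\theta/2)$. We claim that there are a point $x$ in the open unit ball and a set $I\subset[N]$ of size $n$ such that
\begin{equation}\label{eq_tight}
g_i(x)=Y_i\quad(i\in I),\qquad g_j(x)\le Y_j\quad(j\notin I).
\end{equation}
Let $\Omega=\{x:\norm x<1\text{ and }g_i(x)<Y_i\text{ for all }i\}$. This is a symmetric open neighborhood of $0$ whose closure misses the sphere. So at each point of $\partial\Omega$, at least one of the equalities $g_i=Y_i$ holds.

Suppose that at most $n-1$ of them ever hold together on $\partial\Omega$. By compactness, there is $\delta>0$ such that at each point of $\partial\Omega$ at most $n-1$ indices satisfy $g_i>Y_i-\delta$. Choose $v_1,\dots,v_N$ in a hyperplane through the origin, with any $n-1$ or fewer of them linearly independent. The odd map
\[
x\mapsto\sum_i\max\{g_i(x)-Y_i+\delta,\,0\}\,f_i(x)\,v_i
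\]
has no zero on $\partial\Omega$. This contradicts Borsuk's theorem, and proves the claim.

Now put $\eta=n/N$ and $\lambda=(2/\theta)\log(1+N/n)$. Choose the $Y_i$ independently, with distribution function
\[
P(y)=\min\{\eta(e^{\lambda y}-1),\,1\},\qquad y\ge0.
\]
Then $Y_i\in(0,\theta/2)$ almost surely, and the density $p$ satisfies $p\le\lambda(P+\eta)$. Let $X_I$ be the number of points of the ball that satisfy \eqref{eq_tight}. Fix the $Y_j$ with $j\notin I$, apply \eqref{eq_area} to the map $(g_i)_{i\in I}$, and then average over those $Y_j$. This gives
\[
\mathbb E X_I\le\int_{\norm x<1}\prod_{i\in I}p(g_i(x))\prod_{j\notin I}\big(1-P(g_j(x))\big)\,dx .
\]
The sum of the integrands over all $I$ of size $n$ is at most
\[
\lambda^n\prod_{j=1}^N\Big(\big(P(g_j)+\eta\big)+\big(1-P(g_j)\big)\Big)=\lambda^n(1+\eta)^N\le(e\lambda)^n .
\]
By the claim, $\sum_IX_I\ge1$ almost surely. Hence $1\le(e\lambda)^n\omega_n$, which is the stated inequality.
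\end{proof}

\subsection{Upper Bound}
We first show that a signed cover in any one dimension gives $(n+1)$-colorings in all large dimensions, with no asymptotic loss. As in \cite[Section 3.2]{KM}, we use $n$ colors outside an exceptional set. Here the exceptional set has a large gap, so it can take the last color.

\begin{lemma}\label{lem_product}
For every $q\ge1$ we have $\liminf_{n\to\infty}n\theta_n^2\ge q\tau_q^2$.
\end{lemma}

\begin{proof}
Fix $0<\theta<\tau_q$. After thickening slightly, we have a signed cover of $S^{q-1}$ by open sets $B_1,\dots,B_q$ with gaps at least $\theta$. The set $Z=S^{q-1}\setminus\bigcup_iB_i$ is compact and disjoint from $-Z$. So there is $0<\gamma\le1$ with $\norm{u+v}\ge\gamma$ for all $u,v\in Z$.

For unit vectors $u,v$ and numbers $r,r'\ge0$ we have
\[
\norm{ru+r'v}^2=(r-r')^2+rr'\norm{u+v}^2 .
\]
It follows that
\begin{align}
\norm{ru+r'v}&\ge\theta&&\text{if }u,v\in B_i\text{ and }r,r'\ge1,\label{eq_B}\\
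\norm{ru+r'v}&\ge\gamma(r+r')/2&&\text{if }u,v\in Z.\label{eq_Z}
\end{align}
Both statements also hold in dimension one, with $B_1=\{1\}$ and $Z=\{-1\}$.

Split the coordinates of $\R^n$ into $\lfloor n/q\rfloor$ blocks of size $q$ and fewer than $q$ blocks of size one. Let $M\le n/q+q$ be the number of blocks, and write $x^b$ for the part of $x$ in block $b$. We color the sphere of radius $R=\sqrt M+2\theta/\gamma$. Give $x$ a color $(b,i)$ such that $\norm{x^b}\ge1$ and $x^b/\norm{x^b}\in B_i$. If there is no such pair, give $x$ the color $0$. This uses $n+1$ colors.

Two points $x,y$ of color $(b,i)$ satisfy $\norm{x+y}\ge\theta$, by \eqref{eq_B}. Suppose that $x,y$ both have color $0$. In each block, either one of $x^b,y^b$ has norm less than $1$, or both have their directions in $Z$. The triangle inequality in the first case, and \eqref{eq_Z} in the second, give
\[
\norm{x^b}\le1+\frac2\gamma\norm{x^b+y^b}.
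\]
By Minkowski's inequality, $R=\norm x\le\sqrt M+(2/\gamma)\norm{x+y}$. So $\norm{x+y}\ge\theta$ in this case too.

After rescaling, $\theta_n\ge\theta/R$. Since $R^2=(1+o(1))n/q$, we finish by letting $\theta\to\tau_q$.
\end{proof}

The facets of the cube give $q\tau_q^2\ge4$, which matches the simplex asymptotically. A twisted cube in $\R^4$ does better.

\begin{lemma}\label{lem_twist}
We have $\tau_4>1$.
\end{lemma}

\begin{proof}
The sets $Q_i=\{x\in S^3:x_i=\max_j|x_j|\}$, for $i\in[4]$, form a signed cover. Let $R_\alpha$ be the rotation of the plane by the angle $\alpha$, and define
\[
\Phi_t(x)=\big(R_{4tx_3x_4}(x_1,x_2),\;R_{4tx_1x_2}(x_3,x_4)\big).
\]
This is an odd map of $S^3$ to itself. It is homotopic to the identity, hence onto. So the sets $\Phi_t(Q_i)$ also form a signed cover. Put $G_t(x,y)=\norm{\Phi_t(x)+\Phi_t(y)}^2$. We show that $G_t\ge1+2\sin^2t$ on $Q_i\times Q_i$ for small $t>0$.

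By smoothness, there is a constant $C$ such that for $0<t<1$ the function $G_t-G_0$ is bounded by $Ct$, and is $Ct$-Lipschitz, on $S^3\times S^3$.

For $x\in Q_i$ let $\delta_x=x_i-1/2\in[0,1/2]$. For each $j$ we have $|x_j|\le1/2+\delta_x$ and $x_j^2\ge1-3x_i^2\ge1/4-9\delta_x/2$. Therefore
\[
\big||x_j|-1/2\big|\le9\delta_x .
\]
Now take $x,y\in Q_i$ and put $\delta=\delta_x+\delta_y$. Choose $v,v'\in\{\pm1/2\}^4$ with $v_jx_j\ge0$ and $v_j'y_j\ge0$ for all $j$. Then $v_i=v_i'=1/2$, and
\[
\norm{x-v}+\norm{y-v'}\le18\delta,\qquad (x_i+y_i)^2\ge1+2\delta .
\]

Suppose first that $v_j=v_j'$ for some $j\ne i$. Then $|x_j+y_j|\ge1-9\delta$. Considering $\delta\ge1/18$ and $\delta<1/18$ separately, we get $G_0(x,y)\ge10/9$. Thus $G_t(x,y)\ge10/9-Ct$, which is enough.

Otherwise $v$ and $-v'$ differ only in coordinate $i$, and $G_0(v,v')=1$. By symmetry assume $i\in\{1,2\}$. The map $\Phi_t$ rotates the first two coordinates of $v$ and $-v'$ by the same angle, so these parts stay at distance $1$. Their last two coordinates form the same vector of length $1/\sqrt2$, and it is rotated by the opposite angles $\pm t$. Hence
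\[
G_t(v,v')=\norm{\Phi_t(v)-\Phi_t(-v')}^2=1+2\sin^2t.
\]
For $t\le1/(9C)$ we conclude that
\[
G_t(x,y)\ge G_0(x,y)+(G_t-G_0)(v,v')-18Ct\delta\ge1+2\sin^2t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_asymptotic}]
Lemma \ref{lem_volume} and \eqref{eq_ball} give $n\theta_n^2\le n\tau_n^2\le2\pi e$. With \eqref{eq_gap}, this proves the first statement. Define
\[
c_*=\tfrac14\sup_{q\ge1}q\tau_q^2 .
\]
Then $c_*\le\pi e/2$, and $c_*\ge\tau_4^2>1$ by Lemma \ref{lem_twist}. We have $n\theta_n^2\le4c_*$ for all $n$, while Lemma \ref{lem_product} gives $\liminf n\theta_n^2\ge4c_*$. So $n\theta_n^2\to4c_*$, and
\[
D_n=\sqrt{4-\theta_n^2}=2-\frac{c_*+o(1)}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_linear}]
A nonempty set $A$ is independent in $\Bor\epsilon$ exactly when $\gap(A)^2\ge4\epsilon-\epsilon^2$. For $\epsilon\le1/4$, this is at least $15\epsilon/4$. If there is a proper coloring with $N$ colors, Lemma \ref{lem_random} and \eqref{eq_ball} give
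\[
\log\Big(1+\frac Nn\Big)\ge\frac{\sqrt{15\,\epsilon n}}{4e\sqrt{2\pi e}}\ge\frac{\sqrt{\epsilon n}}{12}.
\]

The upper bound is a standard covering by caps. Let $q=\lceil4\epsilon n\rceil\le n$, and split the coordinates into $\lceil n/q\rceil\le2n/q$ blocks of size at most $q$. The unit sphere of each block has a $1/2$-net with at most $5^q$ points. Every $x\in S^{n-1}$ has a block of norm at least $\sqrt{q/(2n)}$, so
\[
\ip xv\ge\tfrac78\sqrt{q/(2n)}
\]
for some net point $v$. These inequalities define at most $5^qn$ caps covering the sphere. Each has gap at least $\frac74\sqrt{q/(2n)}\ge\sqrt{4\epsilon}$, so each is independent.

The last statement follows from the two bounds, since the chromatic number is nondecreasing in $\epsilon$.
\end{proof}

\section{Further Questions}

\begin{enumerate}
\item Is the simplex partition optimal for $n=4$? This is now the only undecided dimension. There, the outer neighbors of the hexagon in the proof of Theorem \ref{thm_fixed} coincide in pairs, and the same computation gives $\sum q_{KL}=0$.

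\item What is the value of $c_*$? By Lemma \ref{lem_product}, every signed cover in a fixed dimension gives a lower bound, so a computer search in small dimensions could be informative. We do not expect $\pi e/2$ to be sharp.

\item Can the exponent $\sqrt{\epsilon n}$ in Theorem \ref{thm_linear} be replaced by a constant multiple of $\epsilon n$? This would match the upper bound up to the constant in the exponent.
\end{enumerate}

\end{document}
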